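# The sharp exponential rate in the three ball inequality for the Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge and Malinnikova showed that, in constant curvature, the constant in the three ball inequality for $\Delta u+k^2u=0$ grows at least exponentially in $k$. We prove exponential growth on small balls in every Riemannian manifold, and we determine the rate. At fixed radii the rate obeys a sharp curvature comparison theorem. On small balls it tends to an explicit number, which is the same in all dimensions $n\ge2$ and for all Lipschitz metrics. On the plane, the sphere and the hyperbolic plane we find the best constant up to a bounded factor.

## 1. Introduction

Let $g$ be a Riemannian metric on a manifold of dimension $n\ge2$. Fix a point $o$ and put $\rho=d(o,\cdot)$, $B_t=\{\rho<t\}$ and $M_u(t)=\sup_{B_t}|u|$. Given $0<r_1<r_2<r_3$ and $0<\alpha<1$, let $\mathcal C(k)\le\infty$ be the least constant such that
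$$M_u(r_2)\le \mathcal C(k)\,M_u(r_1)^\alpha M_u(r_3)^{1-\alpha}$$
for all bounded solutions of $\Delta u+k^2u=0$ in $B_{r_3}$. For the radii $(r,2r,4r)$ we write $\mathcal C(k,r)$. Real and complex solutions give the same constant, as one sees by passing to $\operatorname{Re}(e^{i\theta}u)$.

### Known results

Upper bounds of the form $Ce^{Ckr}$, for small $r$ and some $\alpha$, go back to Donnelly and Fefferman [DF]. See Mangoubi [Ma] and, for variable wave speed, [GRZ].

The best lower bound known to us is due to Berge and Malinnikova [BM]. In Euclidean space, and for small $r$ on the sphere and in hyperbolic space, there are $c,d>0$ such that
$$\mathcal C(k,r)\ge c\,e^{d\alpha kr}.\tag{1}$$
This is the result quoted for optimality in later work [GRZ, Mu]. Its proof separates variables, as do the related examples of John [J] and of Laurent and Léautaud [LL]. It does not identify the rate, and it does not apply to metrics without symmetry.

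### New results

Let $f$ be smooth near $[r_1,r_3]$, with $f>0$ and $f'>0$. For $\mu>0$ set
$$q_\mu=\Big(\frac{\mu^2}{f^2}-1\Big)_+^{1/2},\qquad I_1(\mu)=\int_{r_1}^{r_2}q_\mu\,dt,\qquad I_2(\mu)=\int_{r_2}^{r_3}q_\mu\,dt,$$
$$G=\alpha I_1-(1-\alpha)I_2,\qquad \Lambda_f=\sup_{\mu>0}G(\mu),\qquad \alpha_f=\int_{r_2}^{r_3}\frac{dt}f\Big/\int_{r_1}^{r_3}\frac{dt}f .$$
Then $\Lambda_f\ge G(f(r_2))>0$. As $\mu\to\infty$,
$$G(\mu)=\mu(\alpha-\alpha_f)\int_{r_1}^{r_3}\frac{dt}f+O(\mu^{-1}),\tag{2}$$
so $\Lambda_f$ is finite exactly when $\alpha\le\alpha_f$.

For smooth $g$, let $\mathrm{II}$ denote the values $\nabla^2\rho(\xi,\xi)$ on unit vectors $\xi$ tangent to the spheres $\partial B_t$. Suppose $r_3<R_0<\operatorname{inj}(o)$. We call a Lipschitz metric $\tilde g$ *$\eta$-close* to $g$ if $\|\tilde g_{ij}-g_{ij}\|_{W^{1,\infty}(B_{R_0})}\le\eta$ in normal coordinates for $g$.

**Theorem 1 (comparison).** *Let $g$ be smooth and $r_3<R_0<\operatorname{inj}(o)$.*

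*(a) Suppose $\mathrm{II}>0$ for $0<\rho\le r_3$, and $\mathrm{II}\ge f'/f$ for $r_1\le\rho\le r_3$. If $L<\Lambda_f$, then $\mathcal C(k)\ge e^{Lk}$ for all large $k$.*

*(b) Suppose $\mathrm{II}\le f'/f$ for $r_1\le\rho\le r_3$, and $\alpha<\alpha_f$. If $L>\Lambda_f$, then $\mathcal C(k)\le e^{Lk}$ for all large $k$.*

*In each case there is $\eta>0$ such that the conclusion holds uniformly for all metrics $\eta$-close to $g$, each with its own Laplacian and balls.*

Let $\sin_K$ solve $f''+Kf=0$ with $f(0)=0$ and $f'(0)=1$. The Hessian comparison theorem gives the following consequence.

**Corollary.** *Let $f=\sin_K$ and $r_3<\operatorname{inj}(o)$. If $K>0$, assume also $r_3<\pi/(2\sqrt K)$.*

- *If $\sec\le K$ on $B_{r_3}$, then $\liminf_{k\to\infty} k^{-1}\log\mathcal C(k)\ge\Lambda_f$.*
- *If $\sec\ge K$ on $B_{r_3}$ and $\alpha<\alpha_f$, then $\limsup_{k\to\infty} k^{-1}\log\mathcal C(k)\le\Lambda_f$.*

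*In particular, on $\mathbb R^n$, $\mathbb S^n$ and $\mathbb H^n$ the limit exists and equals $\Lambda_f$ when $\alpha<\alpha_f$.*

For $0<\alpha\le\frac12$, let $\mu_\alpha$ be the unique root in $(2,4)$ of $\operatorname{arcosh}(\mu/2)=\alpha\operatorname{arcosh}\mu$, and put
$$\Lambda(\alpha)=\sqrt{\mu_\alpha^2-4}-\alpha\sqrt{\mu_\alpha^2-1}.$$

**Theorem 2 (universal rate).** *Let $g$ be a Lipschitz metric near $o$, and let $0<\alpha<\frac12$ and $\varepsilon>0$. There are $r_0,T>0$ such that*
$$e^{(\Lambda(\alpha)-\varepsilon)kr}\le\mathcal C(k,r)\le e^{(\Lambda(\alpha)+\varepsilon)kr}\qquad\text{whenever } r\le r_0,\ kr\ge T.$$

The next theorem extends (1), uniformly in $\alpha$, to every smooth metric. It also finds the supremum of the admissible $d$. Put
$$d_*=2\log(2+\sqrt3)-\sqrt3\approx0.902 .$$

**Theorem 3.** *Let $g$ be smooth and $0<d<d_*$. There are $r_0,T,c>0$ such that, for $r\le r_0$ and $kr\ge T$, some nonzero solution in $B_{5r}$ satisfies*
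$$M_u(4r)=M_u(2r)\ge e^{dkr}M_u(r).$$
*Moreover, (1) holds for all $r\le r_0$, $k>0$ and $\alpha\in(0,1)$. For every smooth metric, both statements fail when $d>d_*$.*

In the two-dimensional setting of [BM] we obtain the exact order of growth, including at the critical exponent.

**Theorem 4.** *Let $g=dt^2+f(t)^2d\theta^2$ be a smooth metric on a disc, with $f'>0$ on $[0,r_3]$. If $\alpha\le\alpha_f$, then for large $k$*
$$\mathcal C(k)\asymp k^{-(1-\alpha)/6}e^{\Lambda_fk},$$
*with implied constants independent of $k$. If $\alpha>\alpha_f$, then $\mathcal C(k)=\infty$.*

For example, $\mu_{1/2}=1+\sqrt3$. So in the plane, with $\alpha=\frac12$ and $kr$ large,
$$\mathcal C(k,r)\asymp (kr)^{-1/12}\exp\Big[\Big(\sqrt{2\sqrt3}-\tfrac12\sqrt{3+2\sqrt3}\Big)kr\Big].$$

We do not decide whether $k^{-1}\log\mathcal C(k)$ converges at fixed radii for a general metric. The upper bound at $\alpha=\alpha_f$ is proved only in the setting of Theorem 4.

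### Method

The main difficulty is the lower bound. For a smooth metric, WKB approximations have errors $O(k^{-N})$, which are too large to give exponential smallness. We therefore correct an approximate solution in a space with a nearly optimal exponential weight. In that space, one Gaussian wave packet at a point near the middle sphere is accurate enough, even for Lipschitz metrics.

The tools are classical. The wave packet is Hörmander's [H, Ch. VI]. Correction by a dual Carleman estimate is familiar from complex geometrical optics [KSU], and the combination resembles Tian's peak sections [T]. Related Carleman estimates and radial weights appear in [Bu, Da, BNO, LL]. We prove the versions that we use.

## 2. A Carleman estimate

In Sections 2–4, $g$ is smooth, $\tilde g$ is $\eta$-close to $g$, and $P=\Delta_{\tilde g}+k^2$. The symbols $\rho$, $B_t$ and $\mathrm{II}$ refer to $g$. The $\tilde g$-ball of radius $t\le r_3$ lies between $B_{t-C\eta}$ and $B_{t+C\eta}$. Unmarked norms are $L^2$ norms. Constants do not depend on $k$, $\tau$ or $\tilde g$.

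Weak solutions of $Pu\in L^2$ lie in $H^2_{\rm loc}$ [GT, Thm 8.8]. Rescaling the local boundedness estimate [GT, Thm 8.17] gives, for $\tau\ge\max(k,1)$,
$$|u(x)|\le C\tau^{n/2}\|u\|_{L^2(B(x,1/\tau))}+C\tau^{-2}\|Pu\|_{L^\infty(B(x,1/\tau))}.\tag{3}$$

Let $\Omega\Subset B_{R_0}$ be a ball or an annulus, and let $S$ be either $\{1\}$ or $[0,1]$. A real function $\phi\in C^\infty(\overline\Omega)$ is an *$S$-weight* if $d\phi=\lambda\,d\psi$ for some real $\psi,\lambda\in C^\infty(\overline\Omega)$ with $\lambda\ge0$, and
$$2(s+|\nabla\phi|^2)\nabla^2\psi(\xi,\xi)+\langle\nabla\psi,\nabla|\nabla\phi|^2\rangle>0\tag{4}$$
on $\overline\Omega$ for all $s\in S$ and all unit vectors $\xi$ with $d\phi(\xi)=0$. Condition (4) refers to the metric $g$. Set $\gamma=\frac32$ if $\lambda>0$ on $\overline\Omega$, and $\gamma=1$ otherwise.

**Lemma 5.** *Let $\phi$ be an $S$-weight. Suppose that $\eta$ is small, $\tau$ is large and $k^2/\tau^2\in S$. Then*
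$$\tau^\gamma\|e^{\tau\phi}w\|\le C\|e^{\tau\phi}Pw\|\tag{5}$$
*for all compactly supported $w\in H^2(\Omega)$. Moreover, for every $F\in L^2(\Omega)$ the equation $Ph=F$ has a solution $h\in H^2_{\rm loc}(\Omega)$ with*
$$\|e^{-\tau\phi}h\|\le C\tau^{-\gamma}\|e^{-\tau\phi}F\|.\tag{6}$$

*Proof.* **Choice of multiplier.** We first work with $g$. Put $X=\nabla\psi$ and $W=s+|\nabla\phi|^2$. We have $W>0$, since at a zero of $W$ the left side of (4) would vanish. Hence $a_0=\max_{s\in S}(-XW/W)$ is continuous.

By (4), $2\nabla^2\psi(\xi,\xi)>a_0$ on the compact set $Z$ of unit vectors with $d\phi(\xi)=0$. Choose a smooth function $a>a_0$ such that still $2\nabla^2\psi(\xi,\xi)>a$ on $Z$. On the unit sphere bundle, the function $\lambda\,d\psi(\xi)^2$ is nonnegative and vanishes only on $Z$. By compactness there are $T_0,c>0$ with
$$2\nabla^2\psi-ag+T_0\lambda\,d\psi^2\ge cg,\qquad XW+aW\ge c\quad(s\in S).\tag{7}$$
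Fix the smooth function $b=\Delta_g\psi-a$.

From now on all geometric objects, including $X$ and $W$, refer to $\tilde g$. Put $\tilde a=\Delta\psi-b=a+O(\eta)$. The inequalities (7) involve at most one derivative of the metric. For small $\eta$ they therefore hold almost everywhere for $\tilde g$ and $\tilde a$, with $c/2$ in place of $c$.

**The estimate.** It suffices to treat real $w\in C_c^\infty(\Omega)$. With $v=e^{\tau\phi}w$ and $s=k^2/\tau^2$,
$$\mathcal Lv:=e^{\tau\phi}Pw=\Delta v-2\tau\lambda Xv+\tau^2Wv-\tau(\Delta\phi)v .$$
The divergence theorem for Lipschitz vector fields gives
$$-2\int\Delta v\,Xv=\int\big[2\nabla^2\psi(\nabla v,\nabla v)-\Delta\psi\,|\nabla v|^2\big],$$
$$-2\int Wv\,Xv=\int(XW+W\Delta\psi)v^2 .$$
Consequently,
$$-\int\mathcal Lv\,(2Xv+bv)=\int\Big[(2\nabla^2\psi-\tilde a\tilde g)(\nabla v,\nabla v)+4\tau\lambda(Xv)^2+\tau^2(XW+\tilde aW)v^2\Big]+\mathcal R,$$
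where
$$\mathcal R=\int\big[v\langle\nabla b,\nabla v\rangle+\tau b(\Delta\phi)v^2+\tau(\lambda b+\Delta\phi)X(v^2)\big].$$
The coefficient $\lambda b+\Delta\phi$ is a fixed smooth function plus $O(\eta)$. Integrating its smooth part by parts, we find
$$|\mathcal R|\le C(\eta+\tau^{-1})\big(\|\nabla v\|^2+\tau^2\|v\|^2\big).$$
For small $\eta$ and large $\tau$, (7) now gives
$$E:=\|\nabla v\|^2+\tau^2\|v\|^2+\tau\int\lambda(Xv)^2\le C\|\mathcal Lv\|\,(\|Xv\|+\|v\|).$$
The last factor is at most $CE^{1/2}$. If $\lambda>0$ on $\overline\Omega$, it is at most $C\tau^{-1/2}E^{1/2}$. Since $\tau\|v\|\le E^{1/2}$, this proves (5).

**Solvability.** By (5), the functional $e^{\tau\phi}Pw\mapsto\int Fw$ is well defined and has norm at most $C\tau^{-\gamma}\|e^{-\tau\phi}F\|$. The Hahn–Banach theorem gives $h$ satisfying (6), with $\int h\,Pw=\int Fw$ for all compactly supported $w\in H^2(\Omega)$.

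To check regularity, let $\chi\in C_c^\infty(\Omega)$. Testing with $\chi w$ shows that the functional $w\mapsto\int\chi h\,\Delta w$ on $H^2\cap H^1_0(\Omega)$ is bounded in the $H^1$ norm. It therefore equals $\int h_1\Delta w$ for some $h_1\in H_0^1$. Since $\Delta$ maps $H^2\cap H^1_0$ onto $L^2$ [GT, Thm 8.12], we get $\chi h=h_1$. Thus $h$ is a weak solution in $H^1_{\rm loc}$, and so lies in $H^2_{\rm loc}$. ∎

**Radial weights.** We will take $\phi=\phi(\rho)$ with $\phi'=\pm q$ and $q\ge0$, together with $\psi=\pm\rho^2/2$ and $\lambda=q/\rho$. Where $q>0$, condition (4) reads
$$\pm\big[(q^2)'+2(s+q^2)\,\mathrm{II}\big]>0.\tag{8}$$
Where $q=0$, for the plus sign and $S=\{1\}$, it reads $\nabla^2(\rho^2/2)>0$. This holds at $o$ and wherever $\mathrm{II}>0$.

## 3. The lower bound

The next proposition shows that weights are attained, up to a power of $k$, by exact solutions.

**Proposition 6.** *Let $\phi$ be a $\{1\}$-weight on $\Omega$, with $\lambda>0$ on $\overline\Omega$. Let $\Omega'\Subset\Omega$, and let $x_0\in\Omega$ satisfy $d\phi(x_0)\ne0$. For small $\eta$ and large $k$ there are a solution of $Pu=0$ in $\Omega$ and a point $x_k$ with $d(x_k,x_0)\le k^{-1/2}$ such that*
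$$|u|\le Ck^{n/4}e^{k\phi}\ \text{ on }\Omega',\qquad |u(x_k)|\ge ce^{k\phi(x_k)}.$$

*Proof.* **The phase.** Use $g$-normal coordinates centred at $x_0$ in which $\nabla\phi(0)=qe_1$ with $q>0$. Put
$$\sigma=\sqrt{1+q^2},\qquad \zeta=qe_1+i\sigma e_2,\qquad A=\nabla^2\phi(0).$$
Then $\zeta\cdot\zeta=-1$. Taking $\xi=e_2$ in (4) and multiplying by $\lambda/2$ shows that
$$\nu:=\frac{q^2A_{11}+\sigma^2A_{22}}{q^2+\sigma^2}>0 .$$
Let $A'=A-\nu\,\mathrm{Id}$. There is a real symmetric matrix $N$ with
$$Ne_1=-\frac\sigma qA'e_2,\qquad Ne_2=\frac q\sigma A'e_1 .$$
Indeed, the only compatibility condition is $q^2A'_{11}+\sigma^2A'_{22}=0$, which holds by the choice of $\nu$. The matrix $H=A'+iN$ satisfies $H\zeta=0$. Thus $\Theta_0=\phi(0)+\zeta\cdot x+\frac12Hx\cdot x$ satisfies
$$g^{ij}\partial_i\Theta_0\,\partial_j\Theta_0+1=O(|x|^2),\qquad \operatorname{Re}\Theta_0-\phi=-\tfrac\nu2|x|^2+O(|x|^3).$$

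Now choose a real covector $\omega=O(\eta)$ such that, for the metric $\tilde g(0)$, the covector $\sigma e_2+\omega$ is orthogonal to $e_1$ and has squared length $1+|qe_1|^2_{\tilde g(0)}$. Put $\Theta=\Theta_0+i\omega\cdot x$. The function $\tilde g^{ij}\partial_i\Theta\,\partial_j\Theta+1$ vanishes at $0$. It differs from the corresponding function for $g$ and $\Theta_0$ by a function with Lipschitz constant $O(\eta)$. Hence it is $O(|x|^2+\eta|x|)$.

**The correction.** Let $U=\chi e^{k\Theta}$, where the cutoff $\chi$ equals $1$ near $0$ and is supported where $\operatorname{Re}\Theta-\phi\le-\nu|x|^2/4$. Then
$$e^{-k\phi}|PU|\le C\big(k^2|x|^2+\eta k^2|x|+k\big)e^{-k\nu|x|^2/4}.$$
It follows that $\|e^{-k\phi}PU\|\le C(k+\eta k^{3/2})k^{-n/4}$. We also have
$$ck^{-n/4}\le\|e^{-k\phi}U\|_{L^2(|x|\le k^{-1/2})}\le\|e^{-k\phi}U\|\le Ck^{-n/4}.$$
By (6) with $\tau=k$ and $\gamma=\frac32$, there is $h$ with $Ph=PU$ and
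$$\|e^{-k\phi}h\|\le C(k^{-1/2}+\eta)k^{-n/4}\le\tfrac c2k^{-n/4}.$$
Put $u=U-h$. The norm of $e^{-k\phi}u$ on $\{|x|\le k^{-1/2}\}$ is at least $\frac c2k^{-n/4}$, which gives the point $x_k$. Its norm on $\Omega$ is at most $Ck^{-n/4}$, so (3) gives the upper bound. ∎

*Proof of Theorem 1(a).* Choose $\mu$ with $G(\mu)>L$. Let $m(t)$ be the minimum of $\mathrm{II}$ on $\partial B_t$. Choose $R\in(r_3,R_0)$ with $m>0$ on $(0,R]$.

For small $\varepsilon>0$, take a smooth function $\kappa$ on $[0,R]$ that vanishes near $0$, equals $(1-\varepsilon)f'/f$ on $[r_1,r_3]$, and satisfies $0\le\kappa<m$ on $(0,R]$. Take a smooth nondecreasing function $\chi_0$ equal to $t^2$ near $0$ and to $1$ on $[r_1,R]$. Define
$$y(t)=2\log\frac{\mu}{f(r_1)}-2\int_{r_1}^t\kappa,\qquad z=\chi_0\,\frac{y+\sqrt{y^2+\varepsilon^2}}2,\qquad q=\sqrt{e^z-1}.\tag{9}$$
On $(0,R]$ we have $q>0$ and $z'\ge-2\kappa>-2m$. Since $z=\log(1+q^2)$, this gives (8) with the plus sign and $s=1$.

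Near $0$, $z$ is a positive multiple of $t^2$, so $q/t$ is a smooth positive function of $t^2$. Therefore $\phi=\int_0^\rho q$ is a $\{1\}$-weight on $B_R$, with $\lambda>0$ everywhere.

As $\varepsilon\to0$, $q\to q_\mu$ uniformly on $[r_1,r_3]$. Hence
$$\phi(r_2)-\alpha\phi(r_1)-(1-\alpha)\phi(r_3)\longrightarrow G(\mu).$$
Fix $\varepsilon$, and then a small $\delta\in(0,R-r_3)$, so that
$$L':=\phi(r_2-3\delta)-\alpha\phi(r_1+\delta)-(1-\alpha)\phi(r_3+\delta)>L.$$
Apply Proposition 6 with $\rho(x_0)=r_2-2\delta$ and $\Omega'=B_{r_3+\delta}$. For small $\eta$, the $\tilde g$-ball of radius $r_j$ lies between $B_{r_j-\delta}$ and $B_{r_j+\delta}$. Since $\phi$ is increasing, we obtain $\mathcal C(k)\ge ck^{-n/4}e^{L'k}\ge e^{Lk}$ for large $k$. ∎

## 4. The upper bound

*Proof of Theorem 1(b).* Let $Pu=0$, and let $M_j$ be the supremum of $|u|$ on the $\tilde g$-ball of radius $r_j$.

**Step 1.** Fix $\mu>f(r_2)$ and $\varepsilon\in(0,1)$. We show that, for small $\eta$, large $k$ and all $\tau\ge k$,
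$$M_2\le e^{\tau(I_1(\mu)+\varepsilon)}M_1+e^{-\tau(I_2(\mu)-\varepsilon)}M_3.\tag{10}$$
Let $t_*\in(r_2,r_3]$ be the largest $t\le r_3$ with $f(t)\le\mu$. For small $\varepsilon'>0$, define $q>0$ near $[r_1,t_*]$ by
$$1+q^2=e^{\varepsilon'(r_3+1-t)}\mu^2/f^2 .$$
For $s\in[0,1]$ and $r_1\le\rho\le t_*$,
$$(q^2)'+2(s+q^2)\,\mathrm{II}\le(q^2)'+2(1+q^2)f'/f=-\varepsilon'(1+q^2)<0.$$
By (8) and continuity, $\phi=\int_\rho^{r_2}q$ is a $[0,1]$-weight on $\{r_1-4\delta<\rho<t_*\}$ for small $\delta$. We also require $r_2+2\delta<t_*-2\delta$.

Let $\chi(\rho)$ be a cutoff supported in $[r_1-3\delta,t_*-\delta]$ and equal to $1$ on $[r_1-2\delta,t_*-2\delta]$. Apply (5) to $\chi u$. For small $\eta$, Caccioppoli's inequality bounds the norm of $P(\chi u)$ by $CkM_1$ on the inner transition region and by $CkM_3$ on the outer one.

Now use (3) for $r_1-\delta\le\rho\le r_2+\delta$, and the bound $|u|\le M_1$ on $B_{r_1-\delta}$. Since $\phi$ is decreasing,
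$$M_2\le M_1+C\tau^{n/2}e^{-\tau\phi(r_2+2\delta)}\Big(e^{\tau\phi(r_1-3\delta)}M_1+e^{\tau\phi(t_*-2\delta)}M_3\Big).$$
As $\varepsilon',\delta\to0$, these three values of $\phi$ tend to $0$, $I_1(\mu)$ and $-I_2(\mu)$ respectively. This proves (10).

**Step 2.** The function $I=I_1+I_2$ is continuous, positive and strictly increasing on $[f(r_2),\infty)$. By (2), $G\to-\infty$. So we can choose $f(r_2)<\mu_1<\dots<\mu_N$ with
$$I(\mu_1)\le I(f(r_2))+\varepsilon,\qquad I(\mu_{i+1})\le(1+\varepsilon)I(\mu_i),\qquad G(\mu_N)\le-1.$$
Take $\eta$ so small and $k$ so large that (10) holds for all these $\mu_i$. By unique continuation we may assume $M_1>0$. Write $M_3/M_1=e^{kD}$ and $Y=M_2M_1^{-\alpha}M_3^{\alpha-1}$.

Suppose first that $D\le I(\mu_1)$. Since $M_2\le M_3$ and $\alpha I(f(r_2))=G(f(r_2))$, we get
$$Y\le e^{\alpha kD}\le e^{k(\Lambda_f+\varepsilon)}.$$

Otherwise, take the largest $i$ with $I(\mu_i)\le D$, and put $\tau=kD/I(\mu_i)\ge k$. Then (10) gives
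$$Y\le2e^{\tau(G(\mu_i)+\varepsilon)}.$$
If $i=N$, this is at most $2$. If $i<N$, then $\tau\le(1+\varepsilon)k$.

In all cases $Y\le2e^{(1+\varepsilon)(\Lambda_f+\varepsilon)k}$. Taking $\varepsilon$ small finishes the proof. ∎

## 5. Small balls

Choose coordinates centred at $o$ with $g_{ij}(0)=\delta_{ij}$, and let $g_r=g_{ij}(rx)\,dx^idx^j$. This metric is $O(r)$-close to the Euclidean metric on the ball of radius $6$. By scaling, $\mathcal C(k,r)$ is the constant for $g_r$ with radii $(1,2,4)$ and wave number $kr$.

*Proof of Theorem 2.* Apply both parts of Theorem 1 to the Euclidean metric and its perturbations $g_r$, with $f(t)=t$. Here $\alpha_f=\frac12$. It remains to show that $\Lambda_f=\Lambda(\alpha)$, which we do for all $\alpha\le\frac12$.

Let $\ell=\operatorname{arcosh}$ on $[1,\infty)$ and $\ell=0$ on $(0,1]$. Then
$$F_\mu(x):=\int_x^\infty q_\mu\,dt=\mu\,\ell(\mu/x)-(\mu^2-x^2)_+^{1/2},\qquad \partial_\mu F_\mu(x)=\ell(\mu/x).$$
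Since $G(\mu)=\alpha F_\mu(1)+(1-\alpha)F_\mu(4)-F_\mu(2)$, we have
$$G'(\mu)=\alpha\ell(\mu)+(1-\alpha)\ell(\mu/4)-\ell(\mu/2).$$
This is nonnegative on $(0,2]$ and positive at $2$. It is strictly decreasing on $(2,4)$, where $G''=\alpha(\mu^2-1)^{-1/2}-(\mu^2-4)^{-1/2}$. It is negative on $[4,\infty)$, because $\alpha\le\frac12$ and $y\mapsto\operatorname{arcosh}(e^y)$ is increasing and strictly concave on $[0,\infty)$.

So $G$ attains its maximum at the unique zero $\mu_\alpha$ of $G'$ in $(2,4)$. Substitution gives $G(\mu_\alpha)=\Lambda(\alpha)$. ∎

*Proof of Theorem 3.* Use normal coordinates, so that the $g_r$-balls about $0$ are Euclidean balls. As $r\to0$, $g_r$ tends to the Euclidean metric in $C^\infty$ on compact sets. In this proof we write $k$ for the rescaled wave number $kr$, and $P=\Delta_{g_r}+k^2$.

**The weight.** Since $d_*=F_2(1)$, we can choose $1<\mu<\mu'<\mu''<2$ with $F_\mu(1)>d$. Take $q$ from (9), for the Euclidean metric with $f(t)=t$ and $R=5$. Let $\beta\ge0$ be a smooth cutoff equal to $1$ on $[0,\mu']$ and to $0$ on $[\mu'',5]$.

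As $\varepsilon\to0$, the function $y$ in (9) tends to $2\log(\mu/t)<0$ in $C^1[\mu',\mu'']$. Hence $q^2\to0$ in $C^1[\mu',\mu'']$. So for small $\varepsilon$ the function $\beta q$ still satisfies (8), with the plus sign and $s=1$.

Thus $\phi=-\int_\rho^5\beta q$ is a $\{1\}$-weight on $B_5$. It satisfies $\phi\le0$ everywhere, $\phi=0$ outside $B_{\mu''}$, and $\phi<-d$ on $B_1$ if $\varepsilon$ is small.

**Two crossing beams.** Fix $x_0$ with $\mu''<|x_0|<2$. Fix two distinct lines through $x_0$ that miss $\overline{B_{\mu''}}$. Choose tubes about these lines so thin that they miss $B_{\mu''}$ and meet only inside $B_2$.

For each line, let $(t,x')$ be Fermi coordinates for $g_r$ relative to the Euclidean hyperplane through $x_0$ perpendicular to the line. As $r\to0$, they converge smoothly on compact sets to Cartesian coordinates centred at $x_0$. So for small $r$ they cover $\overline{B_5}$. They satisfy $\nabla t=\partial_t$ and $|\nabla t|=1$.

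Let $0\le\chi(x')\le1$ be a cutoff with small support and $\chi(0)=1$. Solve the ordinary differential equations
$$(2\partial_t+\Delta t)a_0=0,\qquad a_0|_{t=0}=\chi,$$
$$(2\partial_t+\Delta t)a_j=i\Delta a_{j-1},\qquad a_j|_{t=0}=0\qquad(1\le j\le n).$$
The function $V=e^{ikt}\sum_{j=0}^nk^{-j}a_j$ is supported in the tube. It satisfies $V(x_0)=1$ and
$$PV=k^{-n}e^{ikt}\Delta a_n=O(k^{-n}),$$
uniformly for small $r$. Since $\Delta t\to0$ as $r\to0$, we also have $|V|\le\frac54$ for small $r$ and large $k$.

Let $U$ be the sum of the two beams. Since $\phi=0$ on the tubes, $|PU|\le Ck^{-n}e^{k\phi}$. By (6) and (3), there is $h$ with $Ph=PU$ in $B_5$ and $|h|\le Ck^{-1}e^{k\phi}$ on $B_4$. For $k\ge T$ with $T$ large, the solution $u=U-h$ therefore satisfies
$$|u(x_0)|\ge\tfrac74,\qquad |u|\le\tfrac32\ \text{ on }B_4\setminus B_2,\qquad |u|\le e^{-dk}\ \text{ on }B_1 .$$
This proves the first statement. It also proves (1), with $c=1$, for $k\ge T$.

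**Bounded wave numbers.** Fix $x_*\notin\overline{B_5}$. Then $\phi=\psi=|x-x_*|^2/2$ is a $[0,1]$-weight on $B_5$. The function $P(e^{ikx_1})$ tends to $0$ as $r\to0$, uniformly for $k\le T$. Using (6) and (3) with one fixed large $\tau\ge T$, we obtain a solution equal to $e^{ikx_1}+o(1)$ on $B_4$. Hence $\mathcal C\ge\frac12$ for $k\le T$ and small $r$. So (1) holds for all $k$, with $c=\frac12e^{-dT}$.

**Optimality.** By Theorem 2, either statement forces $d\le\Lambda(\alpha)/\alpha$ for all $\alpha<\frac12$. We have $\Lambda(\alpha)/\alpha\le F_{\mu_\alpha}(1)$, and $\mu_\alpha\to2$ as $\alpha\to0$. Therefore $d\le F_2(1)=d_*$. ∎

## 6. Surfaces of revolution

*Proof of Theorem 4.* For an integer $m\ge0$, let $R_m(t)e^{im\theta}$ be the solution that is regular at the origin, normalized by $R_m\sim t^m$. Write
$$R=R_m,\qquad\mu=m/k,\qquad a_j=\max_{t\le r_j}|R| .$$
Use the variable $s=\int dt/f$. Dots denote $s$-derivatives, and $s_j$ corresponds to $r_j$. The radial equation is
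$$\ddot R=QR,\qquad Q=m^2-k^2f^2,$$
and $\sqrt{Q_+}\,ds=kq_\mu\,dt$.

Where $Q>0$, put $p=\sqrt Q$ and $D=\dot R/R-p$. Then $\dot p<0$, $D\to0$ as $s\to-\infty$, and
$$\dot D=-\dot p-2pD-D^2.\tag{11}$$
The equation gives $\dot D>0$ when $-2p\le D\le0$, and $\dot D<0$ when $D\ge|\dot p|/(2p)$. Hence, as long as $Q>0$, the function $R$ is positive and increasing, and
$$0\le D(s)\le\sup_{(-\infty,s]}\frac{|\dot p|}{2p},\qquad\text{where}\quad\frac{|\dot p|}{2p}=\frac{f^2f'}{2(\mu^2-f^2)}.\tag{12}$$

The solution $R_m\cos m\theta$ shows that
$$\mathcal C(k)\ge(a_2/a_1)^\alpha(a_2/a_3)^{1-\alpha}.\tag{13}$$
For $\mu\ge2f(r_3)$, (12) shows that the right side is comparable to $e^{kG(\mu)}$. If $\alpha>\alpha_f$, letting $m\to\infty$ and using (2) gives $\mathcal C(k)=\infty$. From now on assume $\alpha\le\alpha_f$.

**Step 1: the maximum of $G$.** Let $\omega=(1-f^2/\mu^2)^{-1/2}$ where $f<\mu$, and $\omega=0$ elsewhere. Since $f'>0$, the function $G$ is $C^1$, with
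$$G'(\mu)=\alpha\int_{r_1}^{r_2}\omega\,\frac{dt}f-(1-\alpha)\int_{r_2}^{r_3}\omega\,\frac{dt}f .$$
Thus $G'(f(r_2))>0$. For $\mu\ge f(r_3)$, the function $\omega$ is strictly increasing on $[r_1,r_3)$, so $G'(\mu)<0$ because $\alpha\le\alpha_f$. We can therefore choose an interval $J=[\mu_-,\mu_+]\subset(f(r_2),f(r_3))$ that contains a maximizer $\mu_*$ in its interior and satisfies
$$\alpha I_1(\mu_-)<\Lambda_f,\qquad\sup_{\mu\ge\mu_+}G(\mu)<\Lambda_f.\tag{14}$$

**Step 2: single modes.** We claim that, uniformly in $m$ and in large $k$:

1. If $\mu<\mu_-$, then $a_2/a_1\le k^Ce^{kI_1(\mu_-)}$.
2. If $\mu\ge\mu_-$, then $a_2/a_1\asymp e^{kI_1(\mu)}$ and $a_3/a_2\ge e^{kI_2(\mu)}$.
3. If $\mu\in J$, then $a_3/a_2\asymp k^{1/6}e^{kI_2(\mu)}$.

For claim 1, the energy $E=\dot R^2+(1+|Q|)R^2$ satisfies
$$\dot E\le\Big(1+2\sqrt{Q_+}+\frac{|\dot Q|}{1+|Q|}\Big)E.$$
Since $Q$ is monotone and $|Q|\le Ck^2$, the last term in the bracket has integral $O(\log k)$ over $[s_1,s_2]$. Also $|\ddot R|\le Ck^2a_1$ on $[s_1-1,s_1]$, so the mean value theorem gives $E(s_1)\le Ck^4a_1^2$. Claim 1 follows from Gronwall's inequality.

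Claim 2 follows by integrating $\dot R/R=p+D$. Indeed, by (12), $D$ is nonnegative wherever $Q>0$, and is uniformly bounded for $s\le s_2$.

For claim 3, let $s_*$ be the zero of $Q$. It stays in a compact subset of $(s_2,s_3)$, and $-\dot Q\asymp k^2$ on $[s_2,s_3]$. On $[s_2,s_*)$ we therefore have, using (12),
$$p\asymp k(s_*-s)^{1/2},\qquad \frac{|\dot p|}p+D\le\frac C{s_*-s}.$$
Put $s_0=s_*-k^{-2/3}$, and rewrite (11) as
$$2D=-\frac{\dot p}p-\frac d{ds}\Big(\frac Dp\Big)-\frac{D\dot p}{p^2}-\frac{D^2}p .$$
On $[s_2,s_0]$, the quotient $D/p$ is bounded and the last two terms are $O(k^{-1}(s_*-s)^{-5/2})$. Hence
$$\int_{s_2}^{s_0}D\,ds=\frac12\log\frac{p(s_2)}{p(s_0)}+O(1)=\frac16\log k+O(1).$$
Since $\int_{s_0}^{s_*}p\,ds=O(1)$, it follows that
$$R(s_0)\asymp k^{1/6}e^{kI_2(\mu)}a_2,\qquad 0\le\dot R(s_0)\le Ck^{2/3}R(s_0).$$
For $|s-s_*|\le k^{-2/3}$ we have $|Q|\le Ck^{4/3}$. Gronwall's inequality gives $|R|+k^{-2/3}|\dot R|\le CR(s_0)$ there. From $s_*+k^{-2/3}$ to $s_3$, the quantity $R^2+\dot R^2/|Q|$ is nonincreasing, because $Q<0$ and $|Q|$ increases. So $a_3\asymp R(s_0)$, which proves claim 3.

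**Step 3: the lower bound.** Take the integer $m$ nearest to $k\mu_*$. Then $kG(m/k)=k\Lambda_f+O(1)$. Claims 2 and 3, inserted in (13), give the lower bound of the theorem.

**Step 4: the upper bound.** Expand a nonzero solution as $u=\sum_{l\in\mathbb Z}c_lR_{|l|}(t)e^{il\theta}$, and put $M_j=M_u(r_j)$. The formula for Fourier coefficients gives $|c_{\pm m}|\,a_j\le M_j$. Hence
$$M_2\le2\sum_{m\ge0}\min\Big(M_1\frac{a_2}{a_1},\,M_3\frac{a_2}{a_3}\Big).$$
By claim 1 and $a_2\le a_3$, the terms with $\mu<\mu_-$ contribute at most $k^Ce^{\alpha kI_1(\mu_-)}M_1^\alpha M_3^{1-\alpha}$.

For the remaining terms, set $\kappa=k^{-1/6}$ if $\mu\in J$, and $\kappa=1$ if $\mu>\mu_+$. By claims 2 and 3, the $m$-th term is at most
$$C\,M_1^\alpha(\kappa M_3)^{1-\alpha}e^{kG(\mu)}\min(x_m^{1-\alpha},x_m^{-\alpha}),\qquad x_m=\frac{M_1}{\kappa M_3}e^{k(I_1+I_2)(m/k)} .$$
Since $\partial_\mu q_\mu\ge1/f$ on $[r_1,r_2]$, within each of these two ranges we have
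$$\frac{x_{m+1}}{x_m}\ge\exp\int_{r_1}^{r_2}\frac{dt}f>1.$$
The sum of $\min(x_m^{1-\alpha},x_m^{-\alpha})$ over each range is therefore bounded independently of $u$ and $k$.

The range $\mu\in J$ thus contributes at most $Ck^{-(1-\alpha)/6}e^{k\Lambda_f}M_1^\alpha M_3^{1-\alpha}$. By (14), the bounds for the other two ranges are exponentially smaller. ∎
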